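\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\id}{^{\mathrm{id}}}
\newcommand{\bl}{^{\mathrm{bl}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Everything-Optional Admissions:\\ Voluntary Disclosure as Information Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A college under social pressure wants to screen applicants without producing evidence that can be held against it. With one optional test score, these goals conflict. We show that the conflict disappears when applications have many optional components. Any admission rule based on finitely many additive indices, or on latent traits, can be approximately implemented so that the submitted material tells a Bayesian observer almost nothing beyond the decision. With $n$ comparable independent components, submissions of order $\sqrt n$ are necessary and sufficient. Optional disclosure therefore attains the value of unrestricted information design. In the limit, no bounded sanction that spares decisions supported by the evidence gives society more than it would get from either leaving the college alone or deciding without information.
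\end{abstract}

\section{Introduction}

Much of a college application is now left to the applicant. She may decide whether to send an SAT score, which subject examinations to report, and which prizes and activities to document. At first sight a college can only lose from this, since it could require everything and ignore what it does not need.

\citet{DFK}, henceforth DFK, explain why it may gain. Their college is judged by a society with different preferences, on the basis of the evidence the college has seen. Making the test optional pools students whose treatment society would contest with students whose treatment it would approve. But one optional score is a crude instrument. Among otherwise identical applicants, their college either admits everybody or learns the exact score of everybody it admits. It must trade selection against concealment.

How far can optional disclosure go when there is more than one thing to disclose? The answer determines whether scrutiny can discipline an institution that controls its own evidence. An unconstrained information designer would learn one bit, whether she wants the applicant, and nothing else. There are good reasons to doubt that a college can do the same. It cannot inspect a file and then forget it. It cannot take the applicant's word, because every applicant wants to get in. Each fact that it verifies goes on the record, and the applicant picks the facts that serve her best.

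This paper shows that, when files are large, these obstacles cost the college almost nothing. Suppose a file consists of many small independent components, and the college wants to admit the students whose vector of additive indices lies in some set. The set need not be convex or monotone. Theorem~\ref{thm:main} constructs a public policy under which almost exactly these students are admitted, while their submissions reveal almost nothing else. The observer may care about any statistic of the file, and each student has a unique optimal submission. Theorem~\ref{thm:latent} treats components that are strongly correlated through latent traits. There, the submission is \emph{exactly} independent of the traits given the decision.

Two economic conclusions follow. First, the college's payoff converges to what it could get from unrestricted information design (Theorem~\ref{thm:value}). Second, social pressure loses its force (Theorem~\ref{thm:pressure}). Suppose that society prefers the college's ideal class to a decision made without information. Then the college admits that class and pays no penalty in the limit, however intense the pressure. For centered linear preferences, any positive correlation between the two parties' utilities is enough. Otherwise, pressure can raise society's payoff at most to that of an uninformed decision. These conclusions hold for DFK's disagreement cost and for every bounded sanction that spares the decisions society agrees with.

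We also identify what the result needs. With $n$ components of comparable weight, our students submit $O(\sqrt n)$ of them, and no policy can screen with a smaller order (Proposition~\ref{prop:size}). Moreover, the choice of what to submit must be the student's. A college that itself chooses which components to read, even adaptively, cannot identify its ideal class without revealing society's utility for each applicant (Proposition~\ref{prop:reading}).

\paragraph{Related literature.} The model of social pressure is DFK's, as is the observation that pooling lowers disagreement. They point out that standard information design \citep{KG} does not apply to their problem, because the college must rely on students' disclosures. We show that this constraint vanishes with large files.

\citet{AKZ} and \citet{TZ} give conditions under which disclosure attains information-design payoffs. Their sender has rich evidence in the tradition of \citet{Grossman} and \citet{Milgrom}: she can certify that her type lies in a set without saying more. Their question is which outcomes are equilibria. Our sender can only exhibit raw facts, and our question is whether a committed receiver can build such certificates from them.

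Closest in spirit are \citet{ACH}, where allies communicate in front of an observer who may object, and \citet{AC}, who use bipartite matching to characterize when a sender who selects facts obtains his ideal decisions. In those papers the informed parties want the decision rule that is being implemented. Here the informed party always wants admission, so one piece of evidence must both exclude her when she is unwanted and conceal her when she is wanted. That a receiver benefits from prescribing which facts, or combinations of facts, it will accept goes back to \citet{FH} and \citet{GR}. \citet{Gao} studies equilibrium disclosure of large datasets. \citet{JWX} quantify the loss when a designer must signal about each coordinate separately; our student coordinates the selection across coordinates.

The proofs borrow from computer science. \citet{OW}, adapting a construction of \citet{Talagrand}, approximate the majority function by a random disjunction of conjunctions of length $O(\sqrt n)$. Our random requirements are a weighted version of theirs. Selecting at random among the matching entries of a random list is a device from channel simulation \citep{Cuff,LEG}. Our aim is a Bayesian analogue of zero knowledge \citep{GMR}, and hiding which of several claims is true is a classical problem in that field \citep{DDPY}. In the hidden-bits model of \citet{FLS}, a prover also opens selected entries of a random string, but to prove a separate public statement. Zero-knowledge proofs of proximity \citep{BRV} do concern the hidden data, but the verifier makes queries of its own. Our college makes no queries and receives one message.

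\section{An Illustrative Example}\label{sec:example}

A student has many academic marks and equally many extracurricular marks. Given her type, marks are independent. Each academic mark is high with probability $p$ and each extracurricular mark with probability $q$. There are four equally likely types.
\begin{center}
\begin{tabular}{lcccc}
 & Scholar & Athlete & All-rounder & Weak\\ \hline
$(p,q)$ & $(0.9,0.4)$ & $(0.4,0.9)$ & $(0.5,0.5)$ & $(0.2,0.2)$\\
Society's utility, $100p-45$ & $45$ & $-5$ & $5$ & $-25$\\
College wants to admit & yes & yes & no & no
\end{tabular}
\end{center}
If the whole file is required, the type is revealed, and society objects both to admitting athletes and to rejecting all-rounders. Going blind to academic marks does not help, because the other marks also identify the type.

\paragraph{Counting marks.} The college might admit anybody who can show that 60\% of all her marks are high. This selects the right students. But a scholar must then show mostly academic marks and an athlete mostly extracurricular ones, so athletes are exposed. To make the two look alike, the college could fix how many high marks of each sort must be shown. Neither number can then exceed 40\%, and all-rounders get in.

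\paragraph{Pairing marks.} Instead, let the college pair the $i$th academic mark with the $i$th extracurricular mark. It admits a student who submits exactly 30\% of the pairs, with both marks high in each. The four types have such pairs at frequencies $0.36$, $0.36$, $0.25$ and $0.04$, so only scholars and athletes qualify. If they choose among their good pairs at random, their submissions have the same distribution. The others submit nothing. Society values an admitted student at $20$ and a rejected one at $-10$, and it agrees with every decision.

The pairing has no intrinsic meaning. It makes a submission hard to produce while leaving its content fixed. The example is special, since the wanted types are those with a large product $pq$. The rest of the paper removes that restriction.

\section{A Model of Admissions with Many Components}

\subsection{Model Primitives}

\paragraph{Files and policies.} A student privately knows her \emph{file} $t=(t_1,\dots,t_n)$, whose components take values in standard Borel spaces. She chooses $S\subseteq\{1,\dots,n\}$ and makes the public \emph{submission} $M=(S,t_S)$. She can withhold components but cannot alter them.

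The college commits to a public \emph{policy} $\alpha$, which assigns an admission probability to each submission. The student maximizes this probability. If she has several best responses, the policy also specifies which she uses. The decision is $A\in\{0,1\}$.

\paragraph{Preferences.} Admission gives utility $u^c$ to the college and $u^s$ to society, and rejection gives zero. Society knows the policy and forms the Bayesian assessment $\hat u=\E[u^s\mid M]$. Write $x^\pm=\max\{\pm x,0\}$. As in DFK, \emph{disagreement} is
\[
d=A\,\hat u^-+(1-A)\,\hat u^+ ,
\]
and the college's payoff is $\E[Au^c-\delta d]$, where $\delta>0$ measures social pressure. Society's payoff is $\E[Au^s]$.

\paragraph{Additive files.} In our main specification, the components are independent and determine $k$ indices,
\[
Z=\sum_{i=1}^n\phi_i(t_i)\in\R^k,\qquad \E\phi_i(t_i)=0,\qquad |\phi_i|\le\beta_n ,
\]
where $|\cdot|$ is the Euclidean norm. The indices might measure academic preparation, athletic promise, and disadvantage. The distributions and the functions $\phi_i$ may vary with $i$ and $n$, while $k$ is fixed. We assume that $\beta_n\to0$, so no component dominates, and that $\Cov(Z)$ converges to a positive definite matrix $\Sigma$. Then $Z$ converges in distribution to $\gamma=N(0,\Sigma)$. Components have \emph{comparable weight} if $\beta_n=O(n^{-1/2})$.

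\paragraph{Latent-trait files.} In the second specification, the components fall into finitely many categories. Each category has its own finite set of at least two possible marks, and these sets are disjoint. A trait $\theta=(\theta_y)_y$ specifies a full-support distribution over marks in each category. Given $\theta$, components are independent, and a component in the category of $y$ equals $y$ with probability $\theta_y$. The prior on $\theta$ is arbitrary. Section~\ref{sec:example} is an instance.

\subsection{Discussion of the Model}

With $n=1$, our policies are the general allocation rules of DFK's Appendix B. They also allow public characteristics and solve their model separately at each value of these. We fix such a value, so the file is the part of the application that the college is free to make optional.

The college has no private channel and no intermediary who could compute an index for it. Society sees everything the college sees and draws all correct inferences, including those from omissions.

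\section{Optional Admissions with Large Files}

\subsection{Revealing Only the Decision}

A \emph{statistic} is any measurable function $g(t)$ with $|g|\le1$. It could be the rescaled utility of some member of society, or the probability that a student with file $t$ belongs to a given group. It need not be a function of $Z$.

\begin{theorem}\label{thm:main}
Consider additive files. Let $\cA\subset\R^k$ be a Borel set with $\gamma(\partial\cA)=0$ and $0<\gamma(\cA)<1$, and let $A^*=\ind\{Z\in\cA\}$. For every $\epsilon>0$ there are $K$ and $n_0$ such that, for every $n\ge n_0$ and every finite list of statistics $g_1,\dots,g_m$, some policy has the following properties.
\begin{enumerate}
\item Every student has a unique optimal submission, and it contains at most $Kn\beta_n$ components.
\item The target class is admitted: $\Pr(A\ne A^*)\le\epsilon$.
\item Submissions reveal almost nothing else:
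\[
\frac1m\sum_{l=1}^m\E\Big|\,\E[g_l\mid M]-\E[g_l\mid A^*]\,\Big|\le\epsilon .
\]
\end{enumerate}
If the components are real numbers, each $\phi_i$ is nondecreasing, and $\cA$ is an upper set, then $\alpha(S,\cdot)$ can also be taken nondecreasing for every $S$.
\end{theorem}

The bound $n_0$ depends neither on the statistics nor on their number, so society can be an arbitrarily diverse population. In fact, the proof draws the policy from a lottery that does not depend on the statistics, and it establishes properties 2 and 3 in expectation when the draw is public. The statistics must be fixed before the draw, since one could otherwise take a function of $M$ itself. The last sentence of the theorem says that a monotone target can be implemented without giving anyone a reason to lower her marks.

The construction has three parts. Take components of comparable weight, and a vector $w$ of weights on the indices. First, the college publishes a long random menu of \emph{requirements}, each setting cutoffs on about $\sqrt n$ components. Any one requirement is very hard to meet. The number that a student meets is approximately Poisson, with mean proportional to $e^{w\cdot Z}$. Whether she can meet one is therefore informative about her whole file. Which one she meets turns out to say almost nothing more.

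Second, the college combines menus. To exclude students near a point $z^0\notin\cA$, it needs proof that some index is far from its value at $z^0$, without learning which. It sets many rounds, each offering one menu for each direction, and asks for one met requirement per round. Students near $z^0$ fail some round entirely. The college also insists that each direction be used equally often. Wanted students have enough slack to comply, and symmetry then makes their choices look alike.

Third, the college breaks ties by giving the acceptable submissions slightly different admission probabilities. This creates a new leak, since a student with more options finds a better-ranked one. The college removes the leak by adding a nearly irrelevant task that can be completed in a highly variable number of ways.

With latent traits, single components can play the role of requirements, and the concealment is exact.

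\begin{theorem}\label{thm:latent}
Consider latent-trait files. Let $\cA$ be a Borel set of traits with prior probability in $(0,1)$, and let $\epsilon>0$. There is $K$ such that, if every category has at least $K$ components, some policy with admission probabilities in $\{0,1\}$ has the following properties. Each student chooses uniformly among her submissions that are accepted, and submits nothing if there is none. Submissions have at most $K$ components, $\Pr(A\ne\ind\{\theta\in\cA\})\le\epsilon$, and $M$ is independent of $\theta$ given $A$.
\end{theorem}

\subsection{The College's Payoff}

For the rest of this section, files are additive, $u^c=c(Z)$ and $u^s=s(Z)$. The functions $c$ and $s$ are continuous with at most linear growth, and $\gamma(c=0)=0$. Let $\bar s=\int s\,d\gamma$, and let
\[
\mathcal P=\Big\{\Big(\int ac\,d\gamma,\int as\,d\gamma\Big): a:\R^k\to[0,1]\text{ measurable}\Big\}
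\]
be the set of limiting payoff pairs $(C,W)$ before any penalty.

Under \emph{unrestricted information design}, the college chooses any public signal of the file in place of $M$ and decides on the basis of that signal. The student has no say.

\begin{theorem}\label{thm:value}
As $n\to\infty$, the college's optimal payoffs under optional disclosure and under unrestricted information design both converge to
\begin{equation}\label{eq:value}
\max_{(C,W)\in\mathcal P}\Big\{C-\delta\big[(-W)^++(\bar s-W)^+\big]\Big\}.
\end{equation}
\end{theorem}

The bracket is the disagreement that remains when all admitted students form one pool and all rejected students another. The college is in effect judged only on two averages.

\subsection{How Is Society Affected?}

One might blame the particular cost $\delta d$ and look for a better one. Call a \emph{sanction} any nonnegative penalty, depending on $n$, the policy, the submission and the decision, that is at most $\bar\delta(1+|\hat u|)$ for some constant $\bar\delta$. A sanction is \emph{evidence based} if it is zero whenever $d=0$. The cost $\delta d$ is one example. A large fixed fine for each contested decision is another.

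The college's \emph{ideal class} $\{c>0\}$ yields the payoffs $C\id=\int c^+d\gamma$ and $W\id=\int_{\{c>0\}}s\,d\gamma$. If society decided blindly, it would get $W\bl=\max\{0,\bar s\}$.

\begin{theorem}\label{thm:pressure}
Replace $\delta d$ by any evidence-based sanction, and take any sequence of policies whose payoffs are within $o(1)$ of the college's optimum.
\begin{enumerate}
\item If $W\id>W\bl$, then $\Pr(A\ne\ind\{u^c>0\})\to0$, the expected sanction tends to zero, and society's payoff tends to $W\id$.
\item If $W\id\le W\bl$, then the limit superior of society's payoff is at most $W\bl$.
\end{enumerate}
\end{theorem}

Compare this with a regime in which the whole file is mandatory and the cost is $\delta d$. The college then admits when $u^c+\delta u^s>0$. It departs from society's wishes only if $\delta|u^s|\le|u^c|$, so society is within $\E|u^c|/\delta$ of its first best. Strong pressure works almost perfectly.

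With large optional files, the same pressure may achieve nothing. If $u^c=Z_1$ and $u^s=Z_2$, then $W\bl=0$ and $W\id=\Sigma_{12}/\sqrt{2\pi\Sigma_{11}}$. Part 1 applies whenever $\Sigma_{12}>0$. When the correlation is slight, a fully informed society would reverse nearly half of the decisions. Yet it endorses almost all of them on the evidence submitted.

\section{Further Results}

\subsection{How Much Must Be Submitted?}

\begin{proposition}\label{prop:size}
With additive files, every policy and every $1$-Lipschitz function $f$ satisfy
\[
|\Cov(A,f(Z))|\le4\beta_n\,\E|S| .
\]
\end{proposition}

For any target in Theorem~\ref{thm:main}, some bounded $1$-Lipschitz $f$ is positively correlated with $\ind_\cA$ under $\gamma$. So admitting the target with a small error requires $\E|S|$ of order at least $1/\beta_n$, even if nothing has to be concealed. With comparable weights, both $1/\beta_n$ and $n\beta_n$ are of order $\sqrt n$. Concealment therefore does not change the order of the evidence needed.

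\subsection{Optional Versus Blind}

In a \emph{reading procedure}, the college opens components one at a time and then decides. Which component it opens next, and when it stops, may depend on what it has seen and on independent randomization. Society observes the whole process. This class includes going blind to any set of components, as well as waiving some components when others are strong.

\begin{proposition}\label{prop:reading}
Consider additive files with $u^c=c_0+Z_1$ and $u^s=s_0+Z_2$. Suppose that $\Var\phi_{i2}(t_i)\le K\Var\phi_{i1}(t_i)$ for some $K$ and all $i,n$. If a sequence of reading procedures has $\Pr(A\ne\ind\{u^c>0\})\to0$, then $\E(\hat u-u^s)^2\to0$. Consequently, for every $\delta>0$, the limit superior of the college's optimal payoff from reading procedures is strictly below $C\id$. This remains true if rejections are never penalized.
\end{proposition}

The variance condition says that whatever matters to society also matters somewhat to the college. A college that reads its way to the ideal class then bears the same disagreement as if it had read everything. Under the condition of Theorem~\ref{thm:pressure}, part 1, a college that lets students choose bears none. The difference is that the student searches her file in private.

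\subsection{Banning Affirmative Action}

A college that cannot use group identity may turn to proxies \citep{CE}. In DFK's example, it may give up test scores altogether in order to lower the resulting disagreement. Large optional files let it conceal its proxies without any such sacrifice.

Suppose, in the latent-trait model, that group membership is a function of $\theta$. Apply Theorem~\ref{thm:latent} to the class that the college would choose if it knew $\theta$. It admits that class up to an arbitrarily small error, never asks about group membership, and receives no submission that says more about membership than the decision does. In the additive model, Theorem~\ref{thm:main} similarly conceals the use of any additive proxy. An auditor who compares submitted files will not see which admitted students benefited. That takes data from outside the submissions.

\section{Conclusion}

With one optional score, a college must choose between screening students and concealing the differences among those it admits. With many optional components it can do both, and in the limit it does as well as an unconstrained information designer. We close with a remedy and some limitations.

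\subsection{Restoring Accountability}

Theorem~\ref{thm:pressure} implies that society must regulate the evidence, or be willing to penalize decisions that the evidence supports. Little evidence is needed. Suppose that an outside body publishes whether $u^s>0$ for each applicant. Then $\E\hat u^+=\E(u^s)^+$ under every policy. Since $d=\hat u^+-A\hat u$, the college's payoff is $\E[A(u^c+\delta u^s)]-\delta\E(u^s)^+$. Concealment is worthless, and the mandatory admission rule is optimal again.

\subsection{Limitations}

Our results are limits in which pressure is fixed and the file grows. The proofs give no practical bound on $n_0$, and the menus in Theorem~\ref{thm:main} are extremely long. We do not suggest that colleges use them, although Section~\ref{sec:example} shows that the mechanism can be simple. Nor does the theorem cover every function of the file: admitting on the parity of $n$ fair bits, for example, is not a rule of the form we treat. How closely short and natural policies can approach \eqref{eq:value} remains open.

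\newpage
\appendix
\begin{center}\LARGE\textbf{Appendix}\end{center}

\section{Proofs of the Implementation Theorems}

\subsection{Symmetric Checklists}

Both theorems use the following device. Let $\Theta$ be a metric space and $\mathcal E$ a collection of continuous functions $\Theta\to(0,\infty)$, called \emph{kinds}. A \emph{checklist} consists of a finite set $J$ of \emph{menus}, a kind $e_j$ and a positive integer size $a_j$ for each menu, and a nonempty family $\mathcal S$ of subsets of $J$, called \emph{selections}. It is \emph{symmetric} if the permutations of $J$ that preserve kinds, sizes and $\mathcal S$ act transitively on $\mathcal S$.

At $\theta\in\Theta$, each menu $j$ is \emph{open} independently with probability $1-\exp(-a_je_j(\theta))$. The checklist is \emph{passed} if all menus in some selection are open.

\begin{lemma}\label{lem:check}
Let $\Theta_0,\Theta_1\subset\Theta$ be nonempty and compact. Suppose that for each $\theta^0\in\Theta_0$, some finite positive linear combination $\Lambda$ of kinds satisfies $\Lambda(\theta)>\Lambda(\theta^0)$ for all $\theta\in\Theta_1$. Then, for every $\eta>0$, some symmetric checklist is passed with probability at least $1-\eta$ throughout $\Theta_1$ and at most $\eta$ throughout $\Theta_0$.
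\end{lemma}

\begin{proof}
Fix $\theta^0$ and write $\Lambda=\sum_{l=1}^m v_le^l$ with distinct kinds $e^l$. Choose numbers with
\[
\Lambda(\theta^0)<\lambda_-<\lambda<\lambda_+:=\min_{\Theta_1}\Lambda ,
\]
and let $O=\{\theta\in\Theta_0:\Lambda(\theta)<\lambda_-\}$. For a large $\nu$, form $B=m\lceil\exp(\nu\lambda)\rceil$ rounds. Each round has one menu of each kind $e^l$, of size $\lceil\nu v_l\rceil$. A selection takes one menu from each round and uses each kind exactly $B/m$ times. Permuting the rounds shows that this checklist is symmetric.

Call a round \emph{dead} if none of its menus is open. This has probability $\exp(-\nu\Lambda(\theta)+O(1))$, uniformly on $\Theta_0\cup\Theta_1$. Passing requires that no round be dead. On $O$, its probability is therefore at most
\[
\exp\big(-\exp(\nu(\lambda-\lambda_-)+O(1))\big)\to0\qquad(\nu\to\infty).
\]

On $\Theta_1$, some round is dead with probability at most $B\exp(-\nu\lambda_+)\to0$. Call a round \emph{incomplete} if one of its menus is not open. Each kind is bounded away from zero on $\Theta_1$, so the probability of this tends to zero uniformly there. By Markov's inequality, with probability tending to one no round is dead and at most $B/m$ rounds are incomplete. In that event, pick an open menu in each incomplete round. No kind has then exceeded its quota, and the complete rounds can be used to fill all quotas exactly. So the passing probability tends to one uniformly on $\Theta_1$.

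Cover $\Theta_0$ by finitely many of the sets $O$. Take the disjoint union of their checklists, where a selection consists of one selection from each. The union is symmetric and is passed exactly when all its parts are. It has the required properties when $\nu$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:latent}}

Choose nonempty compact sets $\Theta_1\subseteq\cA$ and $\Theta_0\subseteq\cA^c$ with total prior probability at least $1-\epsilon/2$. For each mark $y$, take the kind $e_y(\theta)=-\log(1-\theta_y)$. Given $\theta^0$, the function $\Lambda=\sum_y(1-\theta_y^0)e_y$ is strictly convex, and all its partial derivatives at $\theta^0$ equal one. Since $\sum_y\theta_y$ is the same for all traits, $\theta^0$ is its unique minimizer among traits. Lemma~\ref{lem:check} gives a symmetric checklist with $\eta=\epsilon/2$.

To each menu $j$ of kind $e_y$, assign a block of $a_j$ components from the category of $y$. The blocks can be disjoint if $K=\sum_ja_j$. Accept a submission if and only if, for some selection, it consists of exactly one component from the block of each selected menu, and each shows the mark of its menu's kind.

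Given $\theta$, the blocks contain their required marks independently, with probabilities $1-(1-\theta_y)^{a_j}=1-\exp(-a_je_y(\theta))$. So the admission probability at $\theta$ is the passing probability, and the total error is at most $\epsilon$.

The symmetries of the checklist, together with permutations within blocks, permute components within categories. They preserve the law of the file given $\theta$, commute with the uniform choice rule, and act transitively on the accepted submissions. Conditional on $\theta$ and $A=1$, the submission is therefore uniform on the accepted submissions. Conditional on $A=0$, it is empty. \qed

\subsection{Two Lemmas for Additive Files}

Write $\beta=\beta_n$. Since $n\beta^2\ge\operatorname{tr}\Cov(Z)$ and $\beta\to0$, we have $n\beta\to\infty$. Fix $w\in\R^k\setminus\{0\}$ and put
\[
h_i=w\cdot\phi_i(t_i),\qquad b=|w|\beta,\qquad \rho_w=\frac{2b}{1+b},\qquad\kappa_w=(1+b)^{-n}.
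\]
Take $n$ large enough that $b<1$. Note that $\rho_w\to0$, $\kappa_w\to0$ and $n\rho_w\to\infty$.

A random \emph{$w$-requirement} names each $i$ independently with probability $\rho_w$. For each named $i$, it draws an independent cutoff uniformly from $[-b,b]$. A file \emph{meets} the requirement if $h_i$ is at least the cutoff for every named $i$. Let $p_w(t)$ be the probability that $t$ meets it, and $p_w(t,t')$ the probability that both $t$ and $t'$ do. Finally, let
\[
e_w(z)=\exp\big(w\cdot z-\tfrac12w^\top\Sigma w\big).
\]

\begin{lemma}\label{lem:req}\leavevmode
\begin{enumerate}
\item $p_w(t)/\kappa_w-e_w(Z)\to0$ in probability.
\item Given $t$, and conditional on $t$ meeting the requirement, its entries are independent across $i$. The law of entry $i$ depends only on $t_i$, and $i$ is named with probability at most $\rho_w$.
\item Let $R$, independent of $t$, contain each $i$ independently with probability $r_n\to0$. Let $t'$ agree with $t$ on $R$ and be redrawn independently elsewhere. Then $p_w(t,t')/\kappa_w\to0$ in probability.
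\end{enumerate}
\end{lemma}

\begin{proof}
Entry $i$ is satisfied with probability
\[
1-\rho_w+\rho_w\frac{b+h_i}{2b}=\frac{1+h_i}{1+b}.
\]
Hence $p_w(t)/\kappa_w=\prod_i(1+h_i)$, whose logarithm is $w\cdot Z-(\tfrac12+O(b))\sum_ih_i^2$. The mean of $\sum_ih_i^2$ tends to $w^\top\Sigma w$, and its variance is at most $b^2$ times its mean. As $Z$ is tight, part 1 follows.

For part 2, we condition independent entries on a product event. An entry that does not name $i$ is always satisfied, so conditioning cannot raise the probability of naming $i$.

For part 3, the same calculation gives, with primes referring to $t'$,
\[
\frac{p_w(t,t')}{\kappa_w}=\prod_i\big(1+\min\{h_i,h_i'\}\big)\le\exp\Big(\tfrac12w\cdot(Z+Z')-\tfrac12\sum_i|h_i-h_i'|\Big).
\]
The sum $\sum_i(h_i-h_i')^2$ has independent terms bounded by $4b^2$, and its mean tends to $2w^\top\Sigma w>0$. So it converges in probability to that number. Since $|h_i-h_i'|\ge(h_i-h_i')^2/(2b)$, the sum in the exponent diverges in probability, while $Z+Z'$ is tight.
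\end{proof}

The next lemma will hide the rank of a submission. Norms $\|\cdot\|_1$ are taken on $(0,\infty)$ with Lebesgue measure.

\begin{lemma}\label{lem:mask}
For positive integers $a$ and $H$, let $N_0$ be Poisson with mean $a$, let $Y=\binom{N_0}{H}$, and let $q_\ell(x)=\E[\ell Y\exp(-\ell Yx)]$. For every $\eta>0$ and $\bar N$, we can choose $a$ and $H$ such that $\|q_1\|_1\ge1-\eta$ and $\|q_\ell-q_1\|_1\le\eta$ for $\ell=1,\dots,\bar N$.
\end{lemma}

\begin{proof}
Let $a\to\infty$ with $H=\lfloor a^{3/4}\rfloor$. Then $\|q_1\|_1=\Pr(N_0\ge H)\to1$. Fix $\ell$, and put $\Delta=\lfloor(a/H)\log\ell\rfloor$ and $Y'=\binom{N_0+\Delta}{H}$.

The total variation distance between $N_0$ and $N_0+1$ is the largest Poisson point mass, which is $O(a^{-1/2})$. So the distance between $N_0$ and $N_0+\Delta$ is $O(a^{-1/4})$, and replacing $Y$ by $Y'$ changes $q_1$ by $o(1)$ in norm. On $\{N_0\ge H\}$,
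\[
\frac{Y'}{Y}=\prod_{i=1}^{\Delta}\Big(1-\frac H{N_0+i}\Big)^{-1},
\]
which tends to $\ell$ in probability because $N_0/a\to1$ and $\Delta H/a\to\log\ell$. The $L^1$ distance between two exponential densities tends to zero when the ratio of their rates tends to one. Thus $\|q_1-q_\ell\|_1\to0$.
\end{proof}

We also use the Hoeffding decomposition \citep[Section 8.3]{OD}. A square-integrable function $f$ of independent variables is an orthogonal sum $\sum_If_I$ over $I\subseteq\{1,\dots,n\}$, with $\E[f\mid t_R]=\sum_{I\subseteq R}f_I$ for every fixed $R$. If $R$ is independent of $t$ and contains each $i$ independently with probability $r$, it follows that
\begin{equation}\label{eq:hoeffding}
\E\big(\E[f\mid R,t_R]-\E f\big)^2=\sum_{I\ne\emptyset}r^{|I|}\,\E f_I^2\le r\,\E f^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\eta\in(0,1/2)$. Below, $O(\eta)$ denotes a quantity bounded by an absolute constant times $\eta$ once $n$ is large. Terms $o(1)$ refer to $n\to\infty$ and may depend on the parameters fixed in Step 1. No bound depends on the statistics.

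\paragraph{Step 1: Parameters that do not depend on $n$.} Choose nonempty compact sets $\Theta_1\subset\cA$ and $\Theta_0\subset\cA^c$ whose interiors have total $\gamma$-measure greater than $1-\eta$. This is possible because $\gamma(\partial\cA)=0$.

Take the functions $e_w$ as kinds. The hypothesis of Lemma~\ref{lem:check} holds at $z^0\in\Theta_0$ with $\Lambda(z)=\sum_{l=1}^k\cosh(z_l-z_l^0)$. If $\cA$ is an upper set, use instead $\Lambda(z)=\sum_l\exp(\nu(z_l-z^0_l))$ with $\nu$ large. This works because $\max_l(z_l-z_l^0)$ is positive on $\cA$ and hence bounded away from zero on $\Theta_1$. It involves only vectors $w\ge0$. We obtain a symmetric checklist with error $\eta$, in which menu $j\in J$ has kind $e_{w_j}$ and size $a_j$.

For nonnegative integers $(N_j)_{j\in J}$, define
\[
N^*=\sum_{\sigma\in\mathcal S}\prod_{j\in\sigma}N_j .
\]
If the $N_j$ are independent Poisson variables with means $a_je_{w_j}(z)$, then $\Pr(N^*\ge1)$ is the passing probability at $z$. Choose $\bar N$ such that $\Pr(N^*>\bar N)\le\eta$ for all $z\in\Theta_1$. Take $a_0=a$ and $H$ from Lemma~\ref{lem:mask}. Choose a nonzero $w_0\ge0$ so small that the Poisson laws with means $a_0e_{w_0}(z)$ and $a_0$ are within $\eta$ in total variation for all $z\in\Theta_0\cup\Theta_1$. Add an extra menu $0\notin J$ with parameters $(w_0,a_0)$.

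\paragraph{Step 2: A random policy.} Give each menu $j\in J\cup\{0\}$ a set of $\lceil a_j/\kappa_{w_j}\rceil$ \emph{slots}, and fill each slot with an independent $w_j$-requirement. For a slot $\iota$ of menu $j$, write $\kappa_\iota=\kappa_{w_j}$ and $p_\iota=p_{w_j}$. Then
\begin{equation}\label{eq:mass}
\sum_\iota\kappa_\iota\le\sum_{j\in J\cup\{0\}}(a_j+1),
\end{equation}
a bound that does not depend on $n$.

A \emph{portfolio} $F$ is a set of slots that consists of one slot from each menu of some selection, together with $H$ slots from menu $0$. All portfolios have the same cardinality $D$, which does not depend on $n$. A file meets $F$ if it meets all its requirements. Let $S_F$ be the set of components that those requirements name. Give each portfolio an independent standard exponential \emph{rank} $X_F$. Let $\Pi$ collect all requirements and ranks; it is independent of $t$.

Call a $w$-requirement \emph{irregular} if it names no component or more than $2n\rho_w$ components. Call a portfolio \emph{regular} if it has no irregular requirement. The policy admits the empty submission with probability $\eta$. For $S\ne\emptyset$, it sets
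\[
\alpha(S,t_S)=\max\big\{1-\eta+\eta\exp(-X_F): F\text{ is regular},\ S_F=S,\ t\text{ meets }F\big\},
\]
with $\max\emptyset=0$. This depends only on $(S,t_S)$.

Almost surely the ranks are distinct. Every student then has a unique best response: she submits $S_F$ for the regular portfolio of lowest rank that she meets, and nothing if there is none. This gives property 1 with $K=4D\max_j|w_j|$. Under the hypotheses of the theorem's last sentence, all $w_j\ge0$, so $\alpha(S,\cdot)$ is nondecreasing.

\paragraph{Step 3: Who is admitted, and at what rank.} By Lemma~\ref{lem:req}, part 1, there are $\zeta_n\to0$ such that
\[
\cG=\big\{t: Z\in\Theta_0\cup\Theta_1,\ \ |p_{w_j}(t)/\kappa_{w_j}-e_{w_j}(Z)|\le\zeta_n\text{ for all }j\in J\cup\{0\}\big\}
\]
has probability at least $1-2\eta$ for large $n$. On $\cG$ we have $p_\iota(t)\le L\kappa_\iota$ for a constant $L$.

Given $t$, the numbers $N_j$ of met requirements in the various menus are independent binomial variables. Uniformly on $\cG$, their joint law is within $o(1)$ in total variation of independent Poisson laws with means $a_je_{w_j}(Z)$.

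The student meets $N=N^*\binom{N_0}H$ portfolios, counting irregular ones. Let $Q=\ind\{N\ge1\}$. If $Q=1$, call the met portfolio of lowest rank the \emph{winner}. Given $t$, and averaging over $\Pi$, the winner's rank has the subprobability density
\[
q(x\mid t)=\E[N\exp(-Nx)\mid t].
\]
If $t\in\cG$ and $Z\in\Theta_0$, its mass is at most $\Pr(N^*\ge1\mid t)=O(\eta)$. If $t\in\cG$ and $Z\in\Theta_1$, then $1\le N^*\le\bar N$ with probability $1-O(\eta)$. Moreover, $N_0$ is independent of $N^*$ and within $O(\eta)$ of a Poisson variable with mean $a_0$. By Lemma~\ref{lem:mask}, $q(\cdot\mid t)$ is then within $O(\eta)$ of $q_1$. Altogether,
\begin{equation}\label{eq:rank}
\E\big\|q(\cdot\mid t)-A^*q_1\big\|_1=O(\eta).
\end{equation}
Since $1-\eta\le\|q_1\|_1\le1$, this also gives $\Pr(Q\ne A^*)=O(\eta)$.

Irregular requirements rarely matter. With $b=|w_j|\beta$, the expected number of empty requirements in menu $j$ is at most
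\[
(a_j+1)\kappa_{w_j}^{-1}(1-\rho_{w_j})^n=(a_j+1)(1-b)^n\to0 .
\]
For $t\in\cG$, Lemma~\ref{lem:req}, part 2, bounds the expected number of oversized requirements that $t$ meets in menu $j$ by
\[
(a_j+1)L\Pr\big(\mathrm{Bin}(n,\rho_{w_j})>2n\rho_{w_j}\big)\to0 .
\]
Let $M^\circ=(S_F,t_{S_F})$ when $F$ is the winner, and let $M^\circ$ be empty when $Q=0$. We have shown that, outside an event of probability $O(\eta)$,
\begin{equation}\label{eq:agree}
M=M^\circ\qquad\text{and}\qquad A=\ind\{S\ne\emptyset\}=Q=A^* .
\end{equation}

\paragraph{Step 4: Only the rank is informative.} Society knows $\Pi$, so it is not enough to average over it. We claim that, for every statistic $g$ vanishing outside $\cG$ and every measurable $\psi$ with $|\psi|\le1$,
\begin{equation}\label{eq:key}
\big|\E[g(t)\,Q\,\psi(\Pi,M^\circ)]\big|\le\int_0^\infty\big|\E[g(t)\,q(x\mid t)]\big|\,dx+o(1),
\end{equation}
uniformly in $g$ and $\psi$.

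Fix a portfolio $F$. Split $\Pi$ into the requirements $T_F$ in the slots of $F$, the rank $X_F$, and the rest, $\Pi^-$. Let $I(t)$ be the set of slots outside $F$ whose requirements $t$ meets. Let $V(t)$ be the indicator that every other portfolio contained in $F\cup I(t)$ has rank above $X_F$. Then $F$ wins exactly when $t$ meets $T_F$ and $V(t)=1$. Note that $V(t)$ depends on $(t,X_F,\Pi^-)$ but not on $T_F$. Put
\[
p_F(t)=\prod_{\iota\in F}p_\iota(t),\qquad f=g\,p_F,\qquad b_F=L^D\prod_{\iota\in F}\kappa_\iota .
\]
Then $|f|\le b_F$. By \eqref{eq:mass}, $\sum_Fb_F\le(L\sum_\iota\kappa_\iota)^D$ is bounded in $n$.

\emph{(a) Reduction to a sparse random sample.} Given $t$, let $\tilde T_F$ be drawn from the law of $T_F$ conditional on being met, and let $\tilde S$ be the set it names. Then
\[
\E\big[g\,\ind\{F\text{ wins}\}\,\psi\big]=\E\big[f(t)V(t)\tilde\psi\big],
\]
where $\tilde\psi$ is $\psi$ evaluated at $(\tilde T_F,X_F,\Pi^-)$ and $(\tilde S,t_{\tilde S})$.

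Let $r=D\max_j\rho_{w_j}$, which tends to zero. By Lemma~\ref{lem:req}, part 2, the entries of $\tilde T_F$ are independent across components $i$, and $i\in\tilde S$ with some probability $r_i(t_i)\le r$. We may therefore generate $\tilde T_F$ as follows. Draw $R$ independently of everything else, including each $i$ with probability $r$. For $i\in R$, with probability $r_i(t_i)/r$, draw the $D$ entries at $i$ conditional on at least one of them naming $i$. In all other cases leave $i$ unnamed.

This produces $(\tilde T_F,t_{\tilde S})$ from $(R,t_R)$ and fresh randomness. Averaging over that randomness turns $\tilde\psi$ into a function of $\mathcal I=(R,t_R,X_F,\Pi^-)$ bounded by one. Hence
\begin{equation}\label{eq:sparse}
\big|\E[g\,\ind\{F\text{ wins}\}\,\psi]\big|\le\E\big|\E[fV\mid\mathcal I]\big| .
\end{equation}

\emph{(b) Removing the other portfolios.} Let $v_F(t,x)=\E[V(t)\mid t,X_F=x]$, and write $v=v_F(t,X_F)$. Let $t'$ agree with $t$ on $R$ and be redrawn elsewhere. The two files are independent and identically distributed given $\mathcal I$, and $\Pi^-$ is independent of $(t,t',X_F)$. So
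\begin{equation}\label{eq:replica}
\E\big(\E[f(V-v)\mid\mathcal I]\big)^2=\E\Big[f(t)f(t')\Cov\big(V(t),V(t')\mid t,t',X_F\big)\Big].
\end{equation}

Condition on $(t,t',X_F)$. Write $I=I(t)$ and $I'=I(t')$. Given these sets, $V(t)$ and $V(t')$ have means $G(I)$ and $G(I')$, where $G(I)=\exp(-X_F\,\#\{F'\ne F:F'\subseteq F\cup I\})$. If $I\cap I'=\emptyset$, the only portfolio contained in both $F\cup I$ and $F\cup I'$ is $F$, because all portfolios have the same cardinality. In that case $V(t)$ and $V(t')$ depend on disjoint sets of ranks. Therefore
\[
\big|\E[V(t)V(t')]-\E[G(I)G(I')]\big|\le\Pr(I\cap I'\ne\emptyset)\le\sum_\iota p_\iota(t,t') .
\]
The slots are independent. So the total variation distance between the law of $(I,I')$ and the product of its marginals is at most $2\sum_\iota|p_\iota(t,t')-p_\iota(t)p_\iota(t')|$. The covariance in \eqref{eq:replica} is thus bounded in absolute value by
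\[
\min\Big\{1,\ 3\sum_\iota\big(p_\iota(t,t')+p_\iota(t)p_\iota(t')\big)\Big\}.
\]
Only $t,t'\in\cG$ contribute to \eqref{eq:replica}. For them, $\sum_\iota p_\iota(t)p_\iota(t')\le L^2\sum_\iota\kappa_\iota^2\to0$. Also, $\sum_\iota p_\iota(t,t')\to0$ in probability, by Lemma~\ref{lem:req}, part 3, and \eqref{eq:mass}. Hence \eqref{eq:replica} is $o(1)\,b_F^2$, uniformly in $F$ and $g$.

\emph{(c) Removing the sample.} Apply \eqref{eq:hoeffding} to $f(t)v_F(t,x)$ for each $x$. It shows that $\E[fv\mid\mathcal I]$ is within $\sqrt r\,b_F$ of $\E[fv\mid X_F]$ in $L^2$. Together with (b), this bounds the right side of \eqref{eq:sparse} by
\[
\int_0^\infty\big|\E[g(t)\,p_F(t)\,v_F(t,x)]\big|\exp(-x)\,dx+o(1)\,b_F .
\]

\emph{(d) Symmetry.} Given $t$, the function $p_F(t)v_F(t,x)\exp(-x)$ is the density of the event that $F$ wins with rank $x$. The symmetries of the checklist and the permutations of slots within menus preserve the law of $\Pi$ and act transitively on portfolios. So this density is the same for all $F$. It therefore equals $q(x\mid t)$ divided by the number of portfolios. Summing over $F$, and recalling that $\sum_Fb_F$ is bounded, proves \eqref{eq:key}.

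\paragraph{Step 5: Conclusion.} Let $g$ be any statistic and $\bar g=g-\E[g\mid A^*]$. Then $|\bar g|\le2$ and $\E[\bar gA^*]=\E[\bar g(1-A^*)]=0$. Let $\psi(\Pi,M)$ be the sign of $\E[\bar g\mid\Pi,M]$. By \eqref{eq:agree} and $\Pr(\cG)\ge1-2\eta$,
\[
\E\big|\E[\bar g\mid\Pi,M]\big|=\E[\bar g\,\ind_\cG\,Q\,\psi(\Pi,M^\circ)]+\E[\bar g\,(1-A^*)\,\psi(\Pi,\emptyset)]+O(\eta).
\]
The second term is zero because $\Pi$ is independent of $t$. By \eqref{eq:key}, applied to $\bar g\ind_\cG/2$, and by \eqref{eq:rank}, the first term is at most $|\E[\bar gA^*]|\,\|q_1\|_1+O(\eta)=O(\eta)$.

By \eqref{eq:agree} again, the bounded variable $\E[g\mid A^*]$ coincides with a bounded function of $M$ outside an event of probability $O(\eta)$. Conditioning it on $(\Pi,M)$ thus changes it by $O(\eta)$ in $L^1$. Consequently,
\[
\E\big|\E[g\mid\Pi,M]-\E[g\mid A^*]\big|=O(\eta).
\]
Average this over $g_1,\dots,g_m$ and add $\Pr(A\ne A^*)=O(\eta)$. The sum of the errors in properties 2 and 3 then has expectation $O(\eta)$ over $\Pi$. If $\eta$ is a small enough multiple of $\epsilon$, some realization of $\Pi$ with distinct ranks makes that sum at most $\epsilon$. \qed

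\section{Proofs of the Remaining Results}

We begin with three facts. The utilities $c(Z)$ and $s(Z)$, and all their conditional expectations, are bounded in $L^2$ uniformly in $n$. In particular, they are uniformly integrable.

\emph{Fact 1. For any sequence of decisions, every limit point of $(\E[Au^c],\E[Au^s])$ lies in $\mathcal P$.} The set $\mathcal P$ is convex and compact, being a weak-$*$ continuous linear image of $\{0\le a\le1\}$. For every $\lambda\in\R^2$,
\[
\E[A(\lambda_1u^c+\lambda_2u^s)]\le\E(\lambda_1u^c+\lambda_2u^s)^+\to\int(\lambda_1c+\lambda_2s)^+d\gamma ,
\]
and the limit is the support function of $\mathcal P$.

\emph{Fact 2. For a dense set of pairs $(C,W)\in\mathcal P$, there are a set $\cA$ as in Theorem~\ref{thm:main} with payoffs $(C,W)$ and a sequence of policies such that}
\begin{equation}\label{eq:seq}
\Pr(A\ne A^*)\to0,\qquad\E\big|\hat u-\E[u^s\mid A^*]\big|\to0 .
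\end{equation}
Since $\gamma$ is atomless, Lyapunov's convexity theorem shows that each point of $\mathcal P$ is attained by the indicator of a Borel set. That set can be approximated in $\gamma$-measure by a nonempty finite union $\cA$ of bounded open boxes. Apply Theorem~\ref{thm:main} to $\cA$ and to the statistic obtained by truncating $\sqrt\epsilon\,u^s$ to $[-1,1]$. Conditional expectation is a contraction in $L^1$, so the second quantity in \eqref{eq:seq} is at most $\sqrt\epsilon\,(1+2\E(u^s)^2)$. Let $\epsilon\to0$ slowly with $n$.

\emph{Fact 3. If $\E[Au^c]\to C\id$, then $\Pr(A\ne\ind\{u^c>0\})\to0$ and $\E[Au^s]\to W\id$.} Indeed,
\[
\E\big[|u^c|\,\ind\{A\ne\ind\{u^c>0\}\}\big]=\E(u^c)^+-\E[Au^c]\to0 ,
\]
and the limiting law of $u^c$ has no atom at zero. The second claim follows from uniform integrability.

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Under any public signal, $\E[A\hat u]=\E[Au^s]$. Jensen's inequality gives
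\[
\E d\ge\big(-\E[Au^s]\big)^++\big(\E u^s-\E[Au^s]\big)^+ .
\]
By Fact 1, \eqref{eq:value} bounds the limit superior of the payoff from information design, and hence also from optional disclosure.

Conversely, take policies satisfying \eqref{eq:seq}. Then $\E[Au^c]\to C$. Up to $o(1)$, we may compute $\E d$ with $A^*$ in place of $A$ and $\E[u^s\mid A^*]$ in place of $\hat u$. So $\E d\to(-W)^++(\bar s-W)^+$. The pairs in Fact 2 are dense and the objective in \eqref{eq:value} is continuous, so optional disclosure attains the bound in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
Take a pair in Fact 2 with $W>W\bl$. The mean of $u^s$ given $A^*=1$ tends to $W/\gamma(\cA)>0$. Its mean given $A^*=0$ tends to $(\bar s-W)/(1-\gamma(\cA))<0$. So \eqref{eq:seq} implies $\Pr(d>0)\to0$. The sanction is at most $\bar\delta(1+|\hat u|)\ind\{d>0\}$, whose expectation tends to zero. By density, the limit inferior of the college's optimal payoff is at least $C'$ for every $(C',W')\in\mathcal P$ with $W'>W\bl$.

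If $W\id>W\bl$, apply this to $(C\id,W\id)$. Since $\E[Au^c]\le C\id+o(1)$ and sanctions are nonnegative, we get $\E[Au^c]\to C\id$, and the expected sanction vanishes. Fact 3 completes part 1.

For part 2, suppose that some limit point $(C,W)$ of $(\E[Au^c],\E[Au^s])$ has $W>W\bl$. It lies in $\mathcal P$ by Fact 1. As $W\ne W\id$, Fact 3 gives $C<C\id$. Moving slightly toward $(C\id,W\id)$ produces $(C',W')\in\mathcal P$ with $C'>C$ and $W'>W\bl$. The college can secure $C'$ in the limit, whereas the given policies yield at most $C+o(1)$ along a subsequence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
The first step is the standard bound on the total influence of a disjunction of short conjunctions \citep[Section 4.1]{OD}. Let $a(t)$ be the student's maximal admission probability, and let $t^i$ be $t$ with component $i$ redrawn. If the submission made at $t$ omits $i$, it is also available at $t^i$, so $a(t^i)\ge a(t)$. Since $t$ and $t^i$ are exchangeable,
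\[
\E|a(t)-a(t^i)|=2\,\E\big(a(t)-a(t^i)\big)^+\le2\Pr(i\in S).
\]
The $i$th martingale difference of $a$ is $\Delta_ia=\E[a(t)-a(t^i)\mid t_1,\dots,t_i]$. The corresponding difference $\Delta_if$ of $f(Z)$ is at most $2\beta_n$ in absolute value. Therefore
\[
|\Cov(A,f(Z))|=\Big|\sum_i\E[\Delta_ia\,\Delta_if]\Big|\le4\beta_n\sum_i\Pr(i\in S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reading}]
Given the record of a reading procedure, including its decision, the unopened components are independent and have their original laws. Let $\mu$ and $v$ be the conditional mean and variance of $u^c$. Thus $v$ is the sum of $\Var\phi_{i1}(t_i)$ over the unopened components.

Fix $\eta>0$, and let $\Phi$ be the standard normal distribution function. On the event $\{v\ge\eta,\ |\mu|\le1/\eta\}$, the Berry--Esseen theorem shows that each of $\{u^c>0\}$ and $\{u^c\le0\}$ has conditional probability at least $\Phi(-\eta^{-3/2})-O(\beta_n/\sqrt\eta)$. On that event, the decision is wrong with probability bounded away from zero. So the probability of the event tends to zero.

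Since $\E\mu^2$ is bounded and $\eta$ is arbitrary, $v\to0$ in probability. As $v$ is bounded, $\E v\to0$. The variance condition now gives $\E(\hat u-u^s)^2\le K\,\E v\to0$.

Finally, suppose that the college's payoff tended to $C\id$ along a subsequence, with only admissions penalized. Then $\E[Au^c]\to C\id$ and $\E[A\hat u^-]\to0$. But Fact 3 and the first part give $\E[A\hat u^-]\to\int_{\{c>0\}}s^-\,d\gamma$, which is positive because $\Sigma$ is positive definite.
\end{proof}

\end{document}
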